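\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\En}{\mathcal E}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\win}{\operatorname{win}}

\begin{document}
\title{Asymptotically Optimal Extraction of Common Randomness from Arbitrary Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much common randomness two parties can extract, without communication, from $n$ independent copies of an arbitrary pair $(X,Y)$. For finite alphabets, the G\'acs--K\"orner theorem identifies the best rate as the entropy of the common part of $X$ and $Y$. For general alphabets, we give a necessary and sufficient condition for $k_n$ nats to be extractable. It compares $k_n/n$ with a truncated mutual information, maximized over channels that act on one source symbol and have Hellinger energy of order $1/n$. The condition holds at every scale of $k_n$, allows the source to depend on $n$, and yields a formula for the rate of every source. We then show that the G\'acs--K\"orner theorem remains true, with a strong converse, whenever $I(X;Y)<\infty$. Without this assumption it fails: a source with an everywhere positive mass function can have any prescribed positive rate. With sublinear one-way communication, in contrast, the rate is always either the entropy of the common part or infinite. We also obtain the exact leading term for Gaussian sources whose correlation tends to one polynomially fast.
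\end{abstract}

\section{Introduction}

We consider one of the oldest problems of multiterminal information theory. Alice observes $X^n$ and Bob observes $Y^n$, where the pairs $(X_i,Y_i)$ are independent and identically distributed (i.i.d.). They wish to output the same, nearly uniform, random string without talking to each other. Such common randomness is a resource for key agreement, identification and randomized protocols \cite{AC,STW,YT}.

The obvious strategy uses the common part $K$ of the source, the finest random variable that is a function of $X$ alone and also of $Y$ alone. G\'acs and K\"orner \cite{GK} proved that on finite alphabets no strategy beats its rate $H(K)$. In particular, the rate is zero if all pairs $(x,y)$ have positive probability. Later treatments \cite{PP,Csirmaz} also rely on the finiteness of the alphabets.

For general alphabets, Witsenhausen \cite{Wit} showed that a single common bit can be extracted with vanishing error if and only if the maximal correlation of $X$ and $Y$ equals one. Under a compactness condition, this happens only when $K$ is nontrivial. Without compactness, the maximal correlation can equal one although $K$ is constant. Some common bits are then available, and his criterion does not say how many. This leaves a basic question: \emph{how much common randomness can be extracted from an arbitrary source, and when is the G\'acs--K\"orner answer correct?} To our knowledge the question has remained open, even for countable alphabets.

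Most coding theorems pass from finite to general alphabets by quantization. That route is closed here. Every finite quantization of a source with a positive mass function has rate zero, while we shall see that the source itself may have a positive rate.

\subsection{Contributions}

Our main result, Theorem~\ref{thm:main}, answers the first part of the question for all sources on standard Borel alphabets. We define a function $\Gamma(\delta,t)$ by an optimization over channels on a single source symbol. We prove that $k_n\to\infty$ nats are extractable if and only if
\[
\liminf_{n\to\infty}\frac{n}{k_n}\,\Gamma\Big(\frac{\epsilon}{n},\epsilon k_n\Big)\ge1\quad\text{for every }\epsilon>0.
\]
No moment, density or compactness assumption is made. The direct part uses correlated sampling and the subadditivity of the squared Hellinger distance, a combination introduced in the study of parallel repetition \cite{Raz,BHHRRS,KORW}. The main work is a converse that matches it in the leading constant.

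We then identify sources for which the common part is optimal. Finite mutual information suffices, and gives a strong converse that tolerates $o(n)$ bits of arbitrary communication (Theorem~\ref{thm:finite}). With $o(n)$ bits of one-way communication, the rate of every source is either $H(K)$ or infinite, and a single-letter criterion decides which (Theorem~\ref{thm:dich}).

Finally, we evaluate the main condition for two families of sources. The first has positive mass functions and exhibits sublinear, linear and superlinear growth, which disproves the G\'acs--K\"orner formula on countable alphabets. The second consists of highly correlated Gaussian pairs.

\subsection{Paper Organization}

Section~\ref{sec:problem} defines the problem and reviews the closest results. Section~\ref{sec:channels} introduces $\Gamma$ and three preliminary lemmas. Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:common} studies the optimality of the common part. Section~\ref{sec:app} treats the two families, and Section~\ref{sec:concl} concludes. Longer auxiliary proofs are in the appendices.

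Logarithms are natural unless a base is shown. We write $[M]=\{1,\dots,M\}$, $a\wedge b=\min\{a,b\}$, $\TV$ for the total variation distance, and $|\cdot|$ for the Euclidean norm. All spaces are standard Borel, all maps are measurable, and regular conditional distributions are fixed once and for all.

\section{Problem Statement}\label{sec:problem}

\subsection{Extraction without Communication}

Let $(X,Y)$ have law $P$ on $\mathcal X\times\mathcal Y$. Consider the events that agree, up to null sets, both with an event of $\sigma(X)$ and with an event of $\sigma(Y)$. The \emph{common part} $K$ is a random variable generating these events up to null sets. Its entropy $H(K)\in[0,\infty]$ is the supremum of the entropies of its finite-valued functions.

A protocol consists of outputs $F=f(X^n)$ and $G=g(Y^n)$ in $[M]$. Its \emph{error} is the total variation distance from the law of $(F,G)$ to the uniform law on the diagonal,
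\begin{equation}\label{eq:error}
\Delta=1-\sum_{u\in[M]}\min\{\PP(F=G=u),\,1/M\}.
\end{equation}
Each of $\PP(F\ne G)$ and $\TV(P_F,\mathrm{Unif}[M])$ is at most $\Delta$, and their sum is at least $\Delta$.

\begin{definition}
A sequence $k_n\to\infty$ is \emph{extractable} if there are protocols with $\Delta_n\to0$ and $(\log M_n)/k_n\to1$. The rate $C_0$ is the supremum of all $R>0$ for which $nR$ is extractable, and is zero if there is no such $R$.
\end{definition}

Protocols are deterministic. Private randomness can be modeled by appending independent variables to $X$ and $Y$, which changes neither $K$ nor $I(X;Y)$.

\subsection{Extraction with Sublinear Communication}

We also allow both outputs to depend on a transcript $\Pi$ that takes $e^{o(n)}$ values. The resulting rate is denoted $C_\to$ if $\Pi$ is a function of $X^n$. It is denoted $C_\leftrightarrow$ if $\Pi$ may be any function of $(X^n,Y^n)$, a model that includes all interactive protocols. Thus $C_0\le C_\to\le C_\leftrightarrow$. Apart from \cite{GK,Wit}, three lines of work are close to ours.
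\begin{itemize}
\item On finite alphabets, Ahlswede and Csisz\'ar \cite{AC} found the rate as a function of the one-way communication rate. Prabhakaran and Prabhakaran \cite{PP} treated transcripts supplied by a helper who sees both sequences. At zero communication rate both reduce to $H(K)$.
\item Labidi, Ezzine, Deppe, Wiese and Boche studied one-way communication for countable \cite{Lab1} and Polish \cite{Lab2} alphabets. In the Polish case they obtained single-letter bounds that agree except at countably many points. As far as we know, the limit of vanishing communication rate has not been evaluated. We shall see that this limit can also differ from $C_0$.
\item Bogdanov and Mossel \cite{BM} and Chan, Mossel and Neeman \cite{CMN} estimated the best probability of agreeing on $k$ symbols for particular finite sources. For a fixed noise level that probability decays exponentially in $k$, whereas we require it to tend to one.
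\end{itemize}

\section{Test Channels and Hellinger Energy}\label{sec:channels}

\subsection{Definitions}

A \emph{test channel} consists of a seed $Z$, independent of $(X,Y)$, and mass functions $W(\cdot|x,z)$ on a finite set $\mathcal U$. Its output $U$ is drawn from $W(\cdot|X,Z)$ with fresh randomness. Put $\bar W(u|z)=\EE W(u|X,z)$. The \emph{information density} is
\[
\imath=\log\frac{W(U|X,Z)}{\bar W(U|Z)}.
\]
It satisfies $\EE\imath=I(U;X|Z)$ and $\EE[e^{-\imath}|X,Z]\le1$.

Let $X'$ be a conditionally independent copy of $X$ given $Y$, with $Z$ independent of $(X,Y,X')$. Let $h(x,z)$ be the unit vector with coordinates $\sqrt{W(u|x,z)}$. The \emph{Hellinger energy} of the channel is
\begin{align}\label{eq:energy}
\En(W)&=1-\EE\langle h(X,Z),h(X',Z)\rangle=\tfrac12\EE|h(X,Z)-h(X',Z)|^2\nonumber\\
&=\EE\big|h(X,Z)-\EE[h(X,Z)|Y,Z]\big|^2 .
\end{align}
Two test channels can be run on the same $X$ with independent seeds and independent noise. The resulting pair is a test channel, and its energy is at most the sum of the two energies, since $1-ab\le(1-a)+(1-b)$ for $a,b\in[0,1]$.

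\begin{definition}
For $\delta,t>0$, let
\[
\Gamma(\delta,t)=\sup\{\EE[\imath\wedge t]:\ \En(W)\le\delta\},
\]
where the supremum runs over all test channels.
\end{definition}

The function $\Gamma$ takes values in $[0,t]$ and is nondecreasing in both arguments.

We also use the Markov operators $T\varphi(y)=\EE[\varphi(X)|Y=y]$ and $S\varphi(x)=\EE[\varphi(X')|X=x]$. On $L^2(P_X)$ we have $S=T^*T$, so $0\le S\le I$.

\subsection{Preliminary Results}

\begin{lemma}\label{lem:trunc}
If $\EE e^{-\xi}\le1$ and $t\ge2$, then $m=\EE[\xi\wedge t]$ satisfies
\[
m\ge0,\qquad \EE[(\xi\wedge t)^2]\le2tm,\qquad \PP(\xi>t)\le\frac{m}{t-1}.
\]
\end{lemma}
\begin{IEEEproof}
Let $\psi(s)=s\wedge t+e^{-s}-1$, so that $\EE\psi(\xi)\le m$. We have $\psi(s)\ge s^2/2$ for $s\le0$, $\psi(s)\ge s^2/(2+s)$ for $0\le s\le t$, and $\psi(s)\ge t-1$ for $s>t$. In all three cases $(s\wedge t)^2\le2t\psi(s)$. Taking expectations gives the claims.
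\end{IEEEproof}

The next lemma is the finite form of correlated sampling \cite{Hol} and of the Poisson matching lemma \cite{LA}. Attach i.i.d.\ standard exponential variables $E_u$ to the points of a finite set. For a mass function $p$, let $\win(p)$ be the minimizer of $E_u/p(u)$, which has law $p$.

\begin{lemma}\label{lem:race}
For mass functions $p$ and $q$, and $u$ with $p(u)q(u)>0$,
\[
\PP(\win(p)\ne\win(q))\le2\TV(p,q),\qquad \PP(\win(q)\ne u\,|\,\win(p)=u)\le\frac{p(u)}{q(u)}.
\]
\end{lemma}
\begin{IEEEproof}
Conditioning on $E_u$ gives
\[
\PP(\win(p)=\win(q)=u)=\Big(\sum_v\max\Big\{\frac{p(v)}{p(u)},\frac{q(v)}{q(u)}\Big\}\Big)^{-1}.
\]
The sum is at most $1/p(u)+1/q(u)$, which gives the second bound. With $\tau=\TV(p,q)$, it is also at most $(1+\tau)/(p(u)\wedge q(u))$. Summing over $u$ shows that the agreement probability is at least $(1-\tau)/(1+\tau)\ge1-2\tau$.
\end{IEEEproof}

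The last lemma removes shared randomness and makes the output uniform. Its packing step is that of Vembu and Verd\'u \cite{VV}. For a test channel, let $Z^n$ be i.i.d.\ seeds, let $W^n$ and $\bar W^n$ be the product kernels, and let $\imath_1,\dots,\imath_n$ be i.i.d.\ copies of $\imath$.

\begin{lemma}\label{lem:extract}
Suppose the parties share a random variable $\omega$ that is independent of $(X^n,Y^n)$ and includes $Z^n$. Suppose Alice computes from $(X^n,\omega)$ a value $\tilde U$ whose law given $(X^n,Z^n)$ is $W^n(\cdot|X^n,Z^n)$, and Bob recovers $\tilde U$ except with probability $d$. Then for all $m,\gamma>0$ and all $M$ there is a deterministic protocol, with the same communication and $M$ output values, such that
\[
\Delta\le d+\PP\Big(\sum_{i=1}^n\imath_i\le m+\gamma\Big)+e^{-\gamma}+Me^{-m}.
\]
\end{lemma}
\begin{IEEEproof}
Let $L_\omega$ be the set of $u\in\mathcal U^n$ with $\PP(\tilde U=u|\omega)>e^{-m}$. It has fewer than $e^m$ elements. Given $\omega$ and $u\in L_\omega$, the ratio $W^n(u|X^n,Z^n)/\bar W^n(u|Z^n)$ has mean one, so it exceeds $e^{m+\gamma}$ with probability at most $e^{-m-\gamma}$. Evaluated at $u=\tilde U$, the ratio has the law of $\exp(\sum_i\imath_i)$. A union bound over $L_\omega$ gives
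\[
\PP(\tilde U\in L_\omega)\le\PP\Big(\sum_i\imath_i\le m+\gamma\Big)+e^{-\gamma}.
\]
Fix a value of $\omega$ at which the conditional probability of disagreement plus that of $\tilde U\in L_\omega$ is at most its average. Put the values outside $L_\omega$ into $M$ bins, one bin at a time, and close a bin once its mass reaches $1/M$. This places all their mass, and no bin receives more than $1/M+e^{-m}$. Assign all remaining values arbitrarily, and let both parties output the index of their bin. The law of Alice's output is within $\PP(\tilde U\in L_\omega|\omega)+Me^{-m}$ of uniform.
\end{IEEEproof}

\section{Optimal Extraction without Communication}\label{sec:main}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Let $k_n\to\infty$. The source, and hence $\Gamma$, may depend on $n$. Then $k_n$ is extractable if and only if
\begin{equation}\label{eq:main}
\liminf_{n\to\infty}\frac{n}{k_n}\,\Gamma\Big(\frac\epsilon n,\epsilon k_n\Big)\ge1\quad\text{for every }\epsilon>0.
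\end{equation}
\end{theorem}

\begin{corollary}\label{cor:rate}
Every fixed source satisfies
\[
C_0=\lim_{\epsilon\downarrow0}\,\liminf_{n\to\infty}\,\Gamma(\epsilon/n,\epsilon n)\ \ge\ H(K).
\]
\end{corollary}
\begin{IEEEproof}
Take $k_n=nR$ in Theorem~\ref{thm:main}. By monotonicity, replacing $\epsilon n$ by $\epsilon Rn$ does not change the limit in $\epsilon$. For the inequality, note that a finite-valued function of $K$ is a test channel with zero energy and bounded information density.
\end{IEEEproof}

\begin{remark}
The two arguments of $\Gamma$ have separate roles. The bound on the energy lets the parties agree. The truncation discounts rare symbols that carry a constant fraction of the $k_n$ nats, because such symbols cannot be relied upon to appear.
\end{remark}

In the rest of this section we write $k=k_n$.

\subsection{Achievability}

\begin{IEEEproof}[Proof that \eqref{eq:main} is sufficient]
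Fix $\theta\in(0,1/5)$ and let $\epsilon=\theta^3$. For large $n$ there is a test channel with
\[
\En(W)\le\epsilon/n,\qquad \mu:=n\EE[\imath\wedge\epsilon k]\ge(1-\theta)k.
\]
Let $\omega$ consist of the seeds $Z^n$, exponential variables indexed by $\mathcal U^n$, and independent uniform variables with which Bob draws each $X_i'$ from $P_{X|Y}(\cdot|Y_i)$. Alice computes $\win(W^n(\cdot|X^n,Z^n))$, and Bob computes $\win(W^n(\cdot|X'^n,Z^n))$.

The Bhattacharyya coefficient of these two laws is $b=\prod_i\langle h(X_i,Z_i),h(X_i',Z_i)\rangle$, and $\EE[1-b]\le n\En(W)\le\epsilon$. Their total variation distance is at most $\sqrt{2(1-b)}$. By Lemma~\ref{lem:race} and Jensen's inequality, the parties disagree with probability at most $2\sqrt{2\epsilon}$.

By Lemma~\ref{lem:trunc}, $\sum_i(\imath_i\wedge\epsilon k)$ has variance at most $2\epsilon k\mu$. Since $(1-2\theta)k\le(1-\theta)\mu$, Chebyshev's inequality gives
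\[
\PP\Big(\sum_i\imath_i\le(1-2\theta)k\Big)\le\frac{2\epsilon k}{\theta^2\mu}\le3\theta .
\]
Apply Lemma~\ref{lem:extract} with $m=(1-3\theta)k$, $\gamma=\theta k$ and $M=\lceil e^{(1-4\theta)k}\rceil$. The error is at most $2\sqrt{2\theta^3}+3\theta+3e^{-\theta k}$. Letting $\theta$ tend to zero slowly with $n$ shows that $k_n$ is extractable.
\end{IEEEproof}

\subsection{Converse}

The converse needs two more lemmas. A protocol can be very sensitive to single coordinates even when its error is small, as the majority function is. The first lemma replaces it by a randomized rule whose energy, summed over all coordinates, is small. Let $X^{(i)}$ denote $X^n$ with $X_i$ replaced by $X_i'$.

\begin{lemma}[Smoothing]\label{lem:smooth}
Given a protocol with error $\Delta$, there is a kernel $V$ from $\mathcal X^n$ to $\{0\}\cup[M]$ with the following properties. If $U\sim V(\cdot|X^n)$ and $\mathbf h(x^n)=(\sqrt{V(u|x^n)})_u$, then
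\[
\PP(U\ne F)\le8\Delta,\qquad \sum_{i=1}^n\tfrac12\EE|\mathbf h(X^n)-\mathbf h(X^{(i)})|^2\le8\Delta .
\]
\end{lemma}
\begin{IEEEproof}
Work in $L^2(P_X^n;\mathbb R^M)$. Let $S_i$ be $S$ acting on coordinate $i$, and let $\bar S=S_1\cdots S_n$. Let $a(x^n)$ be the standard basis vector indexed by $f(x^n)$. Then
\[
\langle a,\bar Sa\rangle=\EE\big|\EE[a(X^n)|Y^n]\big|^2\ge\EE\big[\PP(F=G|Y^n)^2\big]\ge(1-\Delta)^2,
\]
so $\langle a,(I-\bar S)a\rangle\le2\Delta$. The function $v=\bar Sa$ takes values in the probability simplex. The $S_i$ are commuting positive contractions, so $(I-\bar S)^2\le I-\bar S$ and
\[
\sum_i(I-S_i)\bar S^2\le\sum_i(I-S_i)S_1\cdots S_{i-1}=I-\bar S .
\]
Consequently $\EE|v(X^n)-a(X^n)|^2\le2\Delta$, and
\[
\sum_i\tfrac12\EE|v(X^n)-v(X^{(i)})|^2=\sum_i\langle v,(I-S_i)v\rangle\le2\Delta .
\]
Now consider the inverse stereographic projection
\[
\sigma(w)=\frac{(1-|w|^2,\ 2w)}{1+|w|^2}\in\mathbb R^{1+M}.
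\]
It is $2$-Lipschitz, it maps the simplex to nonnegative unit vectors, and $\sigma(w)=(0,w)$ when $|w|=1$. Set $\mathbf h=\sigma\circ v$ and $V(u|\cdot)=\mathbf h_u^2$. The second claim follows from the Lipschitz bound. The first follows from
\[
1-\mathbf h_F^2\le2(1-\mathbf h_F)=|\sigma(v)-\sigma(a)|^2\le4|v-a|^2. \]
\end{IEEEproof}

The second lemma deals with the truncation. It finds one set of inputs, of probability $O(1/n)$, outside which every channel of low energy very rarely has a large information density.

\begin{lemma}[Censoring]\label{lem:censor}
For $\epsilon,\eta\in(0,1)$ there are constants $N$ and $k_0$, depending only on $\epsilon$ and $\eta$, with the following property. If $k\ge k_0$ and $n\Gamma(\epsilon/n,\epsilon k)\le k$, then there is a set $B\subset\mathcal X$ with $n\PP(X\in B)\le10/\epsilon$ such that every test channel of energy at most $2^{-N}\epsilon/n$ satisfies
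\[
n\,\PP(\imath>\epsilon k/2,\ X\notin B)\le\eta .
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:censor}.
\end{IEEEproof}

\begin{IEEEproof}[Proof that \eqref{eq:main} is necessary]
Take protocols with $\Delta\to0$ and $\log M=(1+o(1))k$. If \eqref{eq:main} fails, there are $\epsilon,\theta\in(0,1)$ such that, along a subsequence,
\begin{equation}\label{eq:contra}
n\Gamma(\epsilon/n,t)\le(1-\theta)k,\qquad t:=\epsilon k .
\end{equation}
We work along this subsequence. Let $V$ and $U$ come from Lemma~\ref{lem:smooth}, and let $B$ come from Lemma~\ref{lem:censor} with $\eta=\theta/4$. Put $\lambda=10/\epsilon$ and $\beta=\PP(X\in B)\le\lambda/n$. For large $n$ we have $\beta\le1/2$ and $(1-\beta)^n\ge e^{-2\lambda}$.

Let $\tilde\PP$ be the law of $(X^n,U)$ conditioned on the event that no $X_i$ lies in $B$. Then $\tilde\PP\le e^{2\lambda}\PP$, and under $\tilde\PP$ the $X_i$ are i.i.d.\ with law $\tilde P_X=P_X(\cdot|B^c)$. For $0\le i\le n$ and all $x^i\in\mathcal X^i$, define
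\[
V_i(u|x^i)=\int V(u|x^n)\,\tilde P_X^{\,n-i}(dx_{i+1}^n),
\]
and for $1\le i\le n$ put
\[
\xi_i=\log\frac{V_i(U|X^i)}{V_{i-1}(U|X^{i-1})}.
\]
Let $\mathcal F_i=\sigma(U,X^i)$. Given $\mathcal F_{i-1}$, the $\tilde\PP$-law of $X_i$ has density $e^{\xi_i}$ with respect to $\tilde P_X$. Hence
\begin{equation}\label{eq:super}
\tilde\EE[e^{-\xi_i}|\mathcal F_{i-1}]\le1 .
\end{equation}

\emph{Step 1: the sum of the $\xi_i$ is large.} The sum telescopes to $\log(V(U|X^n)/V_0(U))$, and $V_0(u)\le e^{2\lambda}P_U(u)$. By Lemma~\ref{lem:smooth} and Markov's inequality,
\[
\PP\big(V(U|X^n)<1/2\big)\le\PP(U\ne F)+\PP\big(V(F|X^n)<1/2\big)\le24\Delta .
\]
Also $\TV(P_U,\mathrm{Unif}[M])\le9\Delta$, so $\PP(P_U(U)>2/M)\le18\Delta$. Since $\lambda$ is fixed and $\Delta\to0$,
\begin{equation}\label{eq:step1}
\tilde\PP\Big(\sum_{i=1}^n\xi_i\ge\log M-2\lambda-\log4\Big)\to1 .
\end{equation}

\emph{Step 2: the $\xi_i$ come from a test channel of low energy.} Let $J$ be uniform on $[n]$ and let $\tilde X^n$ be i.i.d.\ with law $\tilde P_X$, independently of each other and of $(X,Y,X')$. Define a test channel by
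\[
Z=(J,\tilde X^{J-1}),\qquad W(u|x,Z)=V_J(u|\tilde X^{J-1},x).
\]
Each $\sqrt{V_i(u|x^i)}$ is the $L^2(\tilde P_X^{\,n-i})$ norm of $\mathbf h_u(x^i,\cdot)$. The triangle inequality in this space and the bound $\tilde P_X\le P_X/(1-\beta)$ give
\begin{align*}
\En(W)&\le\frac1n\sum_i\tfrac12\EE\big|\mathbf h(\tilde X^{i-1},X,\tilde X_{i+1}^n)-\mathbf h(\tilde X^{i-1},X',\tilde X_{i+1}^n)\big|^2\\
&\le\frac{8e^{2\lambda}\Delta}{n}=o(1/n).
\end{align*}
So both Lemma~\ref{lem:censor} and \eqref{eq:contra} apply to $W$ when $n$ is large.

Let $\tilde W(u|z)$ and $W_B(u|z)$ be the averages of $W(u|X,z)$ given $X\notin B$ and given $X\in B$, respectively. Then $\bar W=(1-\beta)\tilde W+\beta W_B$. Conditionally on $X\notin B$, the variable $\xi=\log(W(U|X,Z)/\tilde W(U|Z))$ has the same law as $\xi_J$ has under $\tilde\PP$. Moreover,
\[
\xi=\imath+\log\frac{\bar W(U|Z)}{\tilde W(U|Z)}\le\imath+\zeta,\qquad \zeta:=\frac{\beta W_B(U|Z)}{\tilde W(U|Z)},
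\]
with $\zeta=0$ if $\beta=0$. We have $\zeta\ge0$ and $\EE[\zeta|X\notin B]\le\beta$. Therefore
\begin{equation}\label{eq:nojump}
\sum_i\tilde\PP(\xi_i>t)\le n\PP(\imath>t/2\,|\,X\notin B)+\frac{2n\beta}{t}\le\frac\theta2+o(1).
\end{equation}
Lemma~\ref{lem:trunc}, applied conditionally on $X$, shows that $\EE[\imath\wedge t;\,X\in B]\ge0$. Hence
\begin{equation}\label{eq:upper}
\sum_i\tilde\EE[\xi_i\wedge t]\le\frac{n\EE[\imath\wedge t]}{1-\beta}+n\beta\le(1-\theta+o(1))k .
\end{equation}

\emph{Step 3: a contradiction.} Let $\tau$ be the first index $i$ with $\xi_i>t$, and let $\tau=n$ if there is none. By \eqref{eq:super} and Lemma~\ref{lem:trunc}, $\tilde\EE[\xi_i\wedge t|\mathcal F_{i-1}]\ge0$. Since $\{\tau\ge i\}\in\mathcal F_{i-1}$,
\[
\sum_i\tilde\EE[\xi_i\wedge t]\ge\tilde\EE\,\Sigma,\qquad\Sigma:=\sum_{i\le\tau}(\xi_i\wedge t).
\]
Let $D=\max_{0\le m\le n}(-\sum_{i\le m}\xi_i)$. By \eqref{eq:super}, $\exp(-\sum_{i\le m}\xi_i)$ is a nonnegative supermartingale started at one. The maximal inequality gives $\tilde\PP(D>s)\le e^{-s}$, and so $\tilde\EE D\le1$.

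We always have $\Sigma\ge-D$. By \eqref{eq:step1} and \eqref{eq:nojump}, with $\tilde\PP$-probability at least $1-\theta/2-o(1)$ we have $\Sigma=\sum_{i\le n}\xi_i\ge(1-o(1))k$. Thus $\tilde\EE\,\Sigma\ge(1-\theta/2-o(1))k-1$, which contradicts \eqref{eq:upper}.
\end{IEEEproof}

\section{Optimality of the Common Part}\label{sec:common}

\subsection{Information about a Fixed Quantizer}

By a \emph{quantizer} we mean a finite-valued map $q$ on $\mathcal X$. We use the standard fact that $I(A;X)=\sup_qI(A;q(X))$ for any random variable $A$ \cite{Gray}. In particular, if $I(A;X)<\infty$, then $I(A;X|q(X))$ can be made arbitrarily small.

The following lemma holds for every fixed source. It shows that any gain over $H(K)$ must escape to ever finer quantizers.

\begin{lemma}\label{lem:local}
Let $(A_m,X_m,Y_m)$ be random triples with $\TV(P_{X_m},P_X)\to0$ and
\[
\EE D\big(P_{X_m|Y_m,A_m}\big\|P_{X|Y}(\cdot|Y_m)\big)\to0,\qquad
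\EE D\big(P_{Y_m|X_m,A_m}\big\|P_{Y|X}(\cdot|X_m)\big)\to0 .
\]
Then $\limsup_mI(A_m;q(X_m))\le H(K)$ for every quantizer $q$.
\end{lemma}
\begin{IEEEproof}
Let $\varphi:\mathcal X\to[0,1]$. By Pinsker's inequality, both
\[
\EE[\varphi(X_m)-T\varphi(Y_m)|A_m]\quad\text{and}\quad\EE[T\varphi(Y_m)-S\varphi(X_m)|A_m]
\]
tend to zero in $L^1$. By iteration, so does $\EE[(\varphi-S^r\varphi)(X_m)|A_m]$ for each fixed $r$. Von Neumann's theorem on alternating projections gives $S^r\varphi\to\bar\varphi$ in $L^2(P_X)$, where $\bar\varphi(X)=\EE[\varphi(X)|K]$ and we take $0\le\bar\varphi\le1$. Since $P_{X_m}\to P_X$ in total variation, it follows that
\[
\EE[(\varphi-\bar\varphi)(X_m)|A_m]\to0\quad\text{in }L^1 .
\]
Apply this to the indicators of the cells of $q$. Write $p(X)$ for the conditional law of $q(X)$ given $K$. Then the law of $q(X_m)$ given $A_m$ differs from $\EE[p(X_m)|A_m]$ by $o(1)$ in $L^1$. Entropy is uniformly continuous and concave on a finite simplex, so
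\[
H(q(X_m)|A_m)\ge\EE H(p(X_m))-o(1)=H(q(X)|K)-o(1).
\]
As $H(q(X_m))\to H(q(X))$, the limit superior is at most $I(q(X);K)\le H(K)$.
\end{IEEEproof}

\subsection{Sources with Finite Mutual Information}

\begin{theorem}\label{thm:finite}
If $I(X;Y)<\infty$, then $C_0=C_\to=C_\leftrightarrow=H(K)$. Moreover, if the transcript is any function of $(X^n,Y^n)$ with $e^{o(n)}$ values and $\liminf_n\frac1n\log M_n>H(K)$, then $\Delta_n\to1$.
\end{theorem}

The proof conditions on success, as in \cite{TW}. It then reveals the past of one sequence and the future of the other, as in \cite{BR}.

\begin{IEEEproof}
By Corollary~\ref{cor:rate}, it suffices to prove the last statement. Suppose that $\Delta\le1-c$ along a subsequence, for some $c>0$. Call $u$ \emph{light} if $\PP(F=G=u)\le2/(cM)$. Fewer than $cM/2$ values are not light, and they contribute less than $c/2$ to the sum in \eqref{eq:error}. Hence, with probability at least $c/2$, $F=G$ and this value is light.

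Fix $\gamma>0$ and a quantizer $q$ with $I(X;Y|\hat X)\le\gamma$, where $\hat X=q(X)$. Let $Q$ be the law under which $X$ and $(\hat X,Y)$ keep their distributions, while $X$ and $Y$ are independent given $\hat X$. Then $D(P\|Q)=I(X;Y|\hat X)\le\gamma$. By the law of large numbers and the pigeonhole principle, there is a transcript value $\pi$ for which the event
\[
\mathcal A=\Big\{\Pi=\pi,\ F=G\text{ is light},\ \sum_i\log\frac{dP}{dQ}(X_i,Y_i)\le2n\gamma\Big\}
\]
has probability $e^{-d}$ with $d=o(n)$.

From now on all quantities refer to $\nu=P^n(\cdot|\mathcal A)$. Under $\nu$, the variable $F$ is a function of $X^n$ and also of $Y^n$. We have
\[
D(\nu\|P^n)=d,\qquad D(\nu\|Q^n)\le d+2n\gamma,\qquad H(F)\ge\log M-d-\log(2/c).
\]
Under $Q^n$, the sequences $X^n$ and $Y^n$ are independent given $\hat X^n$. Therefore
\begin{equation}\label{eq:tail}
H(F|\hat X^n)\le I(X^n;Y^n|\hat X^n)\le D(\nu\|Q^n)\le d+2n\gamma .
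\end{equation}

Let $J$ be independent and uniform on $[n]$, and let $A=(J,F,X^{J-1},Y_{J+1}^n)$. The chain rule gives $H(\hat X^n|F)\ge nH(\hat X_J|A)$, and $H(\hat X^n)\le nH(\hat X_J)$. Thus
\begin{equation}\label{eq:bulk}
I(F;\hat X^n)\le nI(A;\hat X_J).
\end{equation}
We check that $(A,X_J,Y_J)$ satisfies the hypotheses of Lemma~\ref{lem:local}. First, $D(\nu_{X_J}\|P_X)\le d/n$. Next, given $J=i$, the pair $(A,Y_i)$ is a function of $(X^{i-1},Y^n)$. Convexity and the chain rule give
\[
\EE D\big(\nu_{X_J|Y_J,A}\big\|P_{X|Y}(\cdot|Y_J)\big)\le\frac1n\sum_i\EE D\big(\nu_{X_i|X^{i-1},Y^n}\big\|P_{X|Y}(\cdot|Y_i)\big)\le\frac dn .
\]
Likewise, $(A,X_i)$ is a function of $(X^n,Y_{i+1}^n)$, and the chain rule in reverse order bounds the other divergence by $d/n$.

Lemma~\ref{lem:local}, \eqref{eq:tail} and \eqref{eq:bulk} now give $\log M\le n(H(K)+2\gamma+o(1))$ along the subsequence. Since $\gamma$ is arbitrary, this contradicts the assumption on $M_n$.
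\end{IEEEproof}

\subsection{A Dichotomy for One-Way Communication}

For $r>0$, define the Ahlswede--Csisz\'ar function
\[
\Phi(r)=\sup\{I(U;X|Z):\ I(U;X|Y,Z)\le r\},
\]
where the supremum runs over test channels. We call $I(U;X|Y,Z)$ the \emph{cost} of the channel.

\begin{theorem}\label{thm:dich}
If $\Phi(r)<\infty$ for some $r>0$, then $C_0=C_\to=H(K)$. Otherwise $C_\to=\infty$.
\end{theorem}
\begin{IEEEproof}
Let $\Phi_0=\lim_{r\downarrow0}\Phi(r)$. Appendix~\ref{app:oneway} shows that $C_\to=\Phi_0$. Since $H(K)\le C_0\le C_\to$, it remains to prove that $\Phi_0<\infty$ implies $\Phi_0\le H(K)$.

Write $A=(U,Z)$ for the output and seed of a test channel. Then $I(U;X|Z)=I(A;X)$, and the cost is $I(A;X|Y)$. Fix $\gamma>0$ and make the following choices:
\begin{itemize}
\item $r>0$ with $\Phi(2r)\le\Phi_0+\gamma$;
\item a channel $A_0$ of cost at most $r$ with $I(A_0;X)\ge\Phi_0-\gamma$;
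\item a quantizer $q$ with $I(A_0;X|q(X))\le\gamma$;
\item channels $A_m$, $m\ge1$, with costs tending to zero and $I(A_m;X)\to\Phi_0$.
\end{itemize}
Run $A_0$ and $A_m$ independently given $X$. The cost of the pair is at most the sum of the two costs, and hence at most $2r$ for large $m$. It follows that
\[
I(A_m;X|A_0)=I(A_0,A_m;X)-I(A_0;X)\le2\gamma .
\]
Consequently,
\[
I(A_m;X|q(X))\le I(A_0;X|q(X))+I(A_m;X|A_0)\le3\gamma .
\]
Lemma~\ref{lem:local} applies to $(A_m,X,Y)$, because its first divergence is the cost of $A_m$ and its second is zero. Since $I(A_m;X)=I(A_m;q(X))+I(A_m;X|q(X))$, we obtain $\Phi_0\le H(K)+3\gamma$.
\end{IEEEproof}

\section{Application to Two Families of Sources}\label{sec:app}

Call $k_n^*$ \emph{optimal} if it is extractable and every extractable sequence satisfies $\limsup_nk_n/k_n^*\le1$. By Theorem~\ref{thm:main}, optimality follows from two bounds:
\begin{align}
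n\Gamma(\epsilon/n,\epsilon k_n^*)&\ge(1-o(1))k_n^*,\label{eq:low}\\
n\Gamma(\epsilon/n,\epsilon k_n)&\le(1+o(1))k_n^*+8\epsilon k_n.\label{eq:up}
\end{align}
They are required for each fixed $\epsilon\in(0,1)$ and each sequence $k_n\to\infty$. Appendix~\ref{app:examples} proves them for both families below.

\subsection{Sources with a Positive Mass Function}

Fix $c>0$ and $\alpha\ge0$, and let $N_j=\lceil\exp(c\,2^jj^{-\alpha})\rceil$. Both alphabets equal $\{(j,s):j\ge1,\ s\in[N_j]\}$, and $X$ has mass function $p(j,s)=2^{-j}/N_j$. Given $X=(j,s)$, we set $Y=X$ with probability $1-2^{-j}$. Otherwise $Y$ is redrawn from the mass function $p'(j,s)=3\cdot4^{-j}/N_j$. Every pair of symbols has positive probability, so $K$ is constant.

\begin{proposition}\label{prop:pos}
For this source, with $\ell=\log_2n$, the sequence
\[
k_n^*=c\,n\sum_{\ell/2<j\le\ell}j^{-\alpha}
\]
is optimal. In particular, $\alpha=1$ gives $C_0=c\log2$, although $H(K)=0$.
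\end{proposition}

\begin{remark}
For $\alpha=1$, Theorem~\ref{thm:dich} forces $C_\to=\infty$. So $o(n)$ bits of communication raise the rate from $c\log 2$ to infinity. The information density of $(X,Y)$ is at most $-\log p(X)$, which has finite moments of all orders below one. The hypothesis of Theorem~\ref{thm:finite} therefore cannot be relaxed to such moments.
\end{remark}

\begin{remark}
For $\alpha>1$ the source has finite entropy and $C_0=0$. Even so, the number of extractable nats has order $n/(\log n)^{\alpha-1}$. For $\alpha<1$ it is superlinear.
\end{remark}

\subsection{Highly Correlated Gaussian Sources}

\begin{proposition}\label{prop:gauss}
Let $X$ and $Y$ be jointly Gaussian with standard marginals and correlation $\rho_n>0$, where $1-\rho_n^2=n^{-a}$ for a fixed $a>1$. Then
\[
k_n^*=\frac{a-1}{2}\,n\log n
\]
is optimal.
\end{proposition}

Here $nI(X;Y)=\frac a2n\log n$. To leading order, the absence of communication costs exactly $\frac12\log n$ nats per sample. The direct part is in the spirit of the high-dimensional rounding schemes of \cite{KORW}.

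\section{Conclusion and Discussion}\label{sec:concl}

We have characterized, to first order, the uniform common randomness that can be extracted without communication from any memoryless source. The classical answer $H(K)$ survives whenever the mutual information is finite. Beyond that case the answer depends on how the source behaves at probability scale $1/n$, and $\Gamma$ records this behavior.

Some questions remain. Theorem~\ref{thm:main} concerns vanishing error, and we have not determined the amount extractable at a fixed error when $I(X;Y)=\infty$. For such sources we also have no criterion like Theorem~\ref{thm:dich} for interactive communication. Finally, our protocols run a competition among exponentially many candidates, and we have not considered their computational cost.

\appendices

\section{Proof of Lemma~\ref{lem:censor}}\label{app:censor}

Let $N$ be a positive integer to be chosen later, and assume $\epsilon k\ge20$. For $0\le j\le N$, put
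\[
\delta_j=\frac{2^{-j}\epsilon}{n},\qquad s_j=\Big(1+\frac jN\Big)\frac{\epsilon k}{4},\qquad \pi_j=\sup\{\PP(\imath>s_j):\ \En(W)\le\delta_j\}.
\]
The sequence $\pi_j$ is nonincreasing. Lemma~\ref{lem:trunc} and the hypothesis give
\[
n\pi_0\le\frac{k}{\epsilon k/4-1}\le\frac5\epsilon .
\]
So some $j\in[N]$ satisfies $n(\pi_{j-1}-\pi_j)\le5/(\epsilon N)$. Choose a channel $W_0$ of energy at most $\delta_j$ whose information density $\imath_0$ satisfies $n\PP(\imath_0>s_j)\ge n\pi_j-1/N$. Define
\[
B=\{x:\ \PP(\imath_0>s_j|X=x)>1/2\}.
\]
By Markov's inequality, $n\PP(X\in B)\le2n\pi_0\le10/\epsilon$.

Now let $W_1$ be any channel of energy at most $\delta_N$, with information density $\imath_1$. Run $W_0$ and $W_1$ independently given $X$. The pair has energy at most $2\delta_j=\delta_{j-1}$, and its information density $\imath_{01}$ satisfies
\[
\imath_{01}-\imath_0=\log\frac{W_1(U_1|X,Z_1)}{P_{U_1|U_0Z_0Z_1}(U_1|U_0,Z_0,Z_1)} .
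\]
Hence $\EE[e^{\imath_0-\imath_{01}}|X,Z_0,Z_1,U_0]\le1$, and the same holds with the indices $0$ and $1$ exchanged. Let $L=s_j-s_{j-1}=\epsilon k/(4N)$. For $b\in\{0,1\}$, Markov's inequality gives
\[
\PP(\imath_b>s_j,\ \imath_{01}\le s_{j-1})\le e^{-L}\PP(\imath_b>s_j)\le e^{-L}\pi_0 .
\]
Therefore
\[
\pi_{j-1}\ge\PP(\imath_{01}>s_{j-1})\ge\PP(\imath_0>s_j)+\PP(\imath_0\le s_j,\ \imath_1>s_j)-2e^{-L}\pi_0 .
\]
Given $X$, the variables $\imath_0$ and $\imath_1$ are independent. The second term on the right is thus at least $\frac12\PP(\imath_1>s_j,\,X\notin B)$. Since $s_j\le\epsilon k/2$, we conclude that
\[
n\PP(\imath_1>\epsilon k/2,\ X\notin B)\le\frac{10}{\epsilon N}+\frac2N+\frac{20}{\epsilon}e^{-\epsilon k/(4N)} .
\]
Choose $N$, and then $k_0$, so that the right side is at most $\eta$ for all $k\ge k_0$.\hfill$\blacksquare$

\section{Proof that $C_\to=\Phi_0$}\label{app:oneway}

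This is the zero-rate case of the coding theorem of \cite{AC}; see also \cite{Lab2}. We include a proof, following \cite{AC,LA}, so that no assumption on the source is needed.

\subsection{Achievability}

Let $0<R<\Phi_0$ and $r>0$. Choose a test channel with $I(U;X|Z)>R$ and cost at most $r$. Let $N=\lceil e^{2nr}\rceil$, and let the parties share seeds $Z^n$ and exponential variables indexed by $\mathcal U^n\times[N]$. Alice computes
\[
(\tilde U,\Pi)=\win\big(W^n(\cdot|X^n,Z^n)\times\mathrm{Unif}[N]\big)
\]
and sends $\Pi$. On receiving $\pi$, Bob computes the winner for the product of $P_{U|YZ}^n(\cdot|Y^n,Z^n)$ and the point mass at $\pi$. Apply the second bound of Lemma~\ref{lem:race}, conditionally on $(X^n,Y^n,Z^n)$, to each fixed value of $(\tilde U,\Pi)$. It shows that Bob errs with probability at most
\[
\EE\min\Big\{1,\ \frac1N\prod_{i=1}^n\frac{W(U_i|X_i,Z_i)}{P_{U|YZ}(U_i|Y_i,Z_i)}\Big\},
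\]
where the $(X_i,Y_i,Z_i,U_i)$ are i.i.d. The logarithm of each factor has mean at most $r$, so this bound tends to zero.

Choose $\kappa>0$ with $R+2\kappa<I(U;X|Z)$. Lemma~\ref{lem:extract}, with $m=n(R+\kappa)$, $\gamma=n\kappa$ and $M=\lceil e^{nR}\rceil$, gives deterministic protocols with vanishing error. Letting $r$ tend to zero slowly with $n$ proves $C_\to\ge R$.

\subsection{Converse}

Take one-way protocols with $\Delta\to0$ and $\log M=n(R+o(1))$, and put $U=(F,\Pi)$. Near uniformity gives $H(U)\ge n(R-o(1))$. Fano's inequality gives $H(U|Y^n)=o(n)$.

With $J$ independent and uniform on $[n]$, the seed $Z=(J,X^{J-1})$, the input $X_J$ and the output $U$ form a test channel. It satisfies $I(U;X_J|Z)=H(U)/n$. Given $X^{i-1}$, the sequence $Y^{i-1}$ is independent of $(U,Y_i)$. Hence
\[
nI(U;Y_J|Z)=\sum_iI(U,X^{i-1},Y^{i-1};Y_i)\ge I(U;Y^n).
\]
The cost of the channel equals $I(U;X_J|Z)-I(U;Y_J|Z)$, which is at most $H(U|Y^n)/n=o(1)$. Thus $R\le\Phi_0$.\hfill$\blacksquare$

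\section{Proofs of Propositions~\ref{prop:pos} and~\ref{prop:gauss}}\label{app:examples}

In the upper bounds we argue for each value of the seed and then average, so the seed is omitted from the notation.

\subsection{Proof of Proposition~\ref{prop:pos}}

Let $L(x)$ be the first coordinate of a symbol $x$, and write $L=L(X)$. Note that $k_n^*/n$ has order $\ell^{1-\alpha}$. A redraw occurs with probability $1/3$. Given a redraw, $X$ and $Y$ are independent and both have law $p'$.

\subsubsection{Lower bound}
Fix an integer $m$. Let $U=X$ if $\ell/2+m<L\le\ell$, and let $U=0$ otherwise. This rule gives different values at $X$ and $Y$ only if a redraw occurs and $L(X)$ or $L(Y)$ exceeds $\ell/2+m$. By \eqref{eq:energy},
\[
\En(W)\le\EE|h(X)-h(Y)|^2\le4\sum_{j>\ell/2+m}4^{-j}\le\frac{16}{3}\cdot\frac{4^{-m}}{n}.
\]
This is at most $\epsilon/n$ for a suitable $m=m(\epsilon)$. Also $0\le\imath\le\max_{j\le\ell}\log(2^jN_j)=O(n\ell^{-\alpha})=o(k_n^*)$, so the truncation is inactive for large $n$. Finally,
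\[
\EE\imath=H(U)\ge c\sum_{\ell/2+m<j\le\ell}j^{-\alpha}=(1-o(1))\frac{k_n^*}{n}.
\]
This proves \eqref{eq:low}.

\subsubsection{Upper bound}
Take a channel of energy at most $\epsilon/n$, and let $t=\epsilon k_n$. Let $\bar X$ be $X$ with all symbols having $L>\ell$ merged into one. Let $\check X$ be $\bar X$ with all symbols having $L\le\ell/2$ also merged into one. Since $\EE[\imath|X=x]=D(W(\cdot|x)\|\bar W)$, we have $\EE[\imath;L\le\ell]\le I(U;\bar X)$. Hence
\begin{equation}\label{eq:three}
\EE[\imath\wedge t]\le t\,\PP(L>\ell)+H(\check X)+\PP(L\le\ell/2)\,I(U;X|L\le\ell/2).
\end{equation}
The first term is at most $2\epsilon k_n/n$. The second equals $c\sum_{\ell/2<j\le\ell}j^{-\alpha}+O(\ell/\sqrt n)$, which is $(1+o(1))k_n^*/n$.

For the third term we use the following inequality \cite{BirgeMassart}: if mass functions satisfy $w\le e^\Lambda w_0$, then
\[
D(w\|w_0)\le(2+\Lambda)\sum_u\big(\sqrt{w(u)}-\sqrt{w_0(u)}\big)^2 .
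\]
Let $w_0$ be the law of $U$ given $L\le\ell/2$. For each $x$ with $L(x)\le\ell/2$ we have $W(\cdot|x)\le w_0/p(x)$. So we may take $\Lambda=\max_{j\le\ell/2}\log(2^jN_j)=O(\sqrt n\,\ell^{-\alpha})$. The squared Hellinger distance is convex. The conditional mean of $|h(X)-\sqrt{w_0}|^2$ given $L\le\ell/2$ is therefore at most twice the conditional variance of $h(X)$. For any vector $b$, the third term of \eqref{eq:three} is consequently at most
\begin{equation}\label{eq:third}
2(2+\Lambda)\sum_{x:L(x)\le\ell/2}p(x)|h(x)-b|^2 .
\end{equation}
Choose $b=\sum_xp'(x)h(x)$. Revealing whether a redraw occurred can only decrease the mean conditional variance in \eqref{eq:energy}. Thus
\[
\En(W)\ge\frac13\sum_xp'(x)|h(x)-b|^2=\sum_x2^{-L(x)}p(x)|h(x)-b|^2 .
\]
So \eqref{eq:third} is at most $2(2+\Lambda)\sqrt n\,\En(W)=O(\ell^{-\alpha})=o(k_n^*/n)$. This proves \eqref{eq:up}.

For $\alpha=1$, the sum defining $k_n^*$ tends to $\log2$, which gives $C_0=c\log2$.\hfill$\blacksquare$

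\subsection{Proof of Proposition~\ref{prop:gauss}}

Write $\eta=n^{-a}$ and $X=\rho_nY+\sqrt\eta\,N$, where $N$ is standard normal and independent of $Y$.

\subsubsection{Lower bound}
Let $m=\lfloor(2/\pi)\sqrt{\epsilon/(n\eta)}\rfloor$, which tends to infinity. For $u\in[m]$, let $d_u(x)$ be the distance from $mx-u$ to $m\mathbb Z$, and put
\[
h_u(x)=\cos\Big(\frac\pi2\big(d_u(x)\wedge1\big)\Big).
\]
Then $h(x)$ is a nonnegative unit vector with at most two nonzero coordinates, and $h$ is $(\pi m/2)$-Lipschitz. So it defines a test channel with
\[
\En(W)\le\EE|h(X)-h(\rho_nY)|^2\le(\pi m/2)^2\eta\le\epsilon/n .
\]
The density of $X$ modulo one is bounded above and away from zero, so $\bar W(u)$ has order $1/m$ uniformly in $u$. Hence $\imath\le\log m+O(1)$, and the truncation is inactive for large $n$. Also
\[
\EE\imath=H(U)-H(U|X)\ge\log m-O(1)=\frac{a-1}2\log n-O(1).
\]
This proves \eqref{eq:low}.

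\subsubsection{Upper bound}
Take a channel of energy $\delta\le\epsilon/n$, and let $t=\epsilon k_n$. Put $w_y(u)=\PP(U=u|Y=y)$, and split $\imath=\imath'+\imath''$ with
\[
\imath'=\log\frac{w_Y(U)}{\bar W(U)},\qquad\imath''=\log\frac{W(U|X)}{w_Y(U)} .
\]
Since $\EE e^{-\imath'}\le1$, the positive part of $\imath'$ has mean at most $I(U;Y)+1$. If $W(u|x)>4w_y(u)$, then $W(u|x)\le4(h_u(x)-\sqrt{w_y(u)})^2$. By convexity of the squared Hellinger distance,
\[
\PP(\imath''>\log4)\le4\EE|h(X)-\sqrt{w_Y}|^2\le4\EE|h(X)-h(X')|^2=8\delta .
\]
Therefore
\begin{equation}\label{eq:gauss}
\EE[\imath\wedge t]\le I(U;Y)+1+\log4+8\delta t .
\end{equation}

For a standard normal $Y$, Efroimovich's inequality \cite{Efr} states that
\[
I(U;Y)\le\tfrac12\log(1+\mathcal J),\qquad \mathcal J=\EE\sum_u\frac{(\partial_yw_y(u))^2}{w_y(u)}\bigg|_{y=Y}.
\]
Here $\partial_yw_y(u)=(\rho_n/\sqrt\eta)\,\EE[Nh_u(X)^2|Y=y]$. Let $\bar h=\EE[h(X)|Y]$ and $g=h(X)-\bar h$, and put $v_u=\EE[g_u^2|Y]$ and $v_u'=\EE[N^2g_u^2|Y]$. Then $w_Y(u)=\bar h_u^2+v_u$. Applications of the Cauchy--Schwarz inequality give
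\[
\EE[Nh_u(X)^2|Y]^2\le\big(2\bar h_u\sqrt{v_u}+\sqrt{v_uv_u'}\big)^2\le w_Y(u)\,(4v_u+v_u').
\]
Thus $\mathcal J\le\eta^{-1}\EE[(4+N^2)|g|^2]$. We have $|g|^2\le2$ and $\EE|g|^2=\delta$. Splitting according to whether $N^2\le4\log n$ shows that $\mathcal J=O(n^{a-1}\log n)$. It follows that
\[
I(U;Y)\le\frac{a-1}2\log n+O(\log\log n),
\]
where the average over the seed is taken inside the logarithm by concavity. Together with \eqref{eq:gauss}, this proves \eqref{eq:up}.\hfill$\blacksquare$

\end{document}
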